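\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\uhp{\mathbb{H}}
\def\mft{\mathfrak{t}}
\def\ord{\mathrm{ord}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cY{\mathcal{Y}}

\begin{document}

\begin{center}
{\LARGE\bf The problems of Poincar\'e and Lehmer\\[2mm] for non-arithmetic triangle groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Poincar\'e asked which of his series vanish identically, and Lehmer asked whether a Fourier coefficient of the discriminant can vanish. We study both questions for the non-arithmetic triangle groups with a cusp. For a group with one cusp and a character which is nontrivial at that cusp, we show that no Poincar\'e series of large weight vanishes, whatever its index. For the trivial character we show this for all odd indices, and for all indices up to an exponential in the weight. A nonconstant form on a non-arithmetic Hecke group has only finitely many vanishing coefficients of odd index, and $O(\log X\log\log X)$ vanishing coefficients of index at most $X$.
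\end{abstract}

{\tiny
\tableofcontents
}

\section{Introduction}

The Poincar\'e series $P_{k,n}$, $n\ge1$, span the cusp forms of weight $k$ of a Fuchsian group with a cusp, yet it is hard to decide whether a given one is zero. The question goes back to Poincar\'e \cite{Po}. By Petersson's formula, $P_{k,n}=0$ precisely when the $n$-th Fourier coefficient of every cusp form of weight $k$ vanishes. For the modular group and $k=12$ it is therefore Lehmer's question \cite{Le} on the zeros of Ramanujan's function $\tau(n)$.

For the modular group, Rankin \cite{Ra} proved that $P_{k,n}\ne0$ when $k$ is large and $n\le k^{2-\varepsilon}$. Congruence subgroups, refinements and averages were treated by Mozzochi \cite{Mo}, Kimmel \cite{Ki} and Carmichael--Kimmel \cite{CK}. Lehner \cite{Lh} extended Rankin's theorem to arbitrary Fuchsian groups, with a shorter range of $n$. In fixed weight, Serre \cite{Se1} showed that the primes with $\tau(p)=0$ have density zero, but it is not known that there are finitely many. Without Hecke operators much less is available. For a cusp form on a general group, the mean square estimate of Good \cite{Go} produces only about $X^{1/3}$ nonzero coefficients among the first $X$. For the Hecke groups, Brent \cite{Br} has examined the vanishing of coefficients numerically, with Lehmer's question in view.

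Our purpose is to show that for the non-arithmetic triangle groups these questions can be answered with no restriction on the size of the index. For the Hecke groups, of type $(2,m,\infty)$ with $m=5$ or $m\ge7$, the results are as follows.
\begin{itemize}
\item[(i)] For a character which is nontrivial at the cusp, and every sufficiently large even weight, \emph{no Poincar\'e series vanishes}. In any weight, a nonzero form with such a character has only finitely many vanishing coefficients.
\item[(ii)] For the trivial character and large even $k$, we have $P_{k,n}\ne0$ for all odd $n$, and for all $n\le e^{Ck}$, where $C>0$ depends on the group.
\item[(iii)] For the trivial character, a nonconstant form has only finitely many vanishing coefficients of odd index, and so only finitely many of prime index. It has $O(\log X\log\log X)$ vanishing coefficients of index at most $X$.
\end{itemize}
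Thus Poincar\'e's problem in large weight is settled in case (i). For the trivial character a very thin set of highly divisible indices remains undecided; see Section \ref{left}. The method says nothing about arithmetic groups, for which the analogue of (iii) is false: the newform of an elliptic curve over $\Q$ has infinitely many vanishing coefficients of prime index \cite{El}.

What separates the two cases is denominators. After a rescaling of the local parameter, the forms of a triangle group have a basis with rational coefficients \cite{DGMS}. Infinitely many primes occur in the denominators when the group is not arithmetic. These primes were studied by Leo \cite{Leo} and in \cite{DGMS}, and determined up to a finite set by Movasati--Shokri \cite{MS}, using a congruence of Dwork \cite{Dw}. We show that at such a prime the coefficients along a suitable progression, once divided by an explicit leading term, are the values of a $p$-adic analytic function. Skolem's method for linear recurrences (see \cite{Ca}) then applies, and Artin reciprocity lets us combine the different primes. Congruences of another kind were used by O'Sullivan--Risager \cite{OR} to prove the non-vanishing of Poincar\'e series of elliptic type at certain CM points.

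Section 2 states the theorem on Fourier coefficients and Section 3 the theorem on Poincar\'e series. Section 4 describes the $p$-adic interpolation. Section 5 specializes to the Hecke groups. The three theorems are proved in Section 6, and the facts we quote on hypergeometric and $p$-adic series are in Appendix A.

The following notation is fixed throughout.
\begin{itemize}
\item $\mft=(m_1,m_2,\infty)$, $\Gamma_\mft$: a type and its triangle group, with $v_i=1/m_i$;
\item $a,b$, $F$, $D$, $\cE$: the hypergeometric parameters and series of \eqref{ab} and \eqref{qE};
\item $z$ resp.\ $q$: the reciprocal of the Hauptmodul resp.\ the normalized parameter at $i\infty$;
\item $K$: the field \eqref{K};
\item $M$: the integer $2m_1m_2$, an infinite factor being omitted;
\item $\ord_p$: the $p$-adic valuation;
\item $[z^n]\phi$: the coefficient of $z^n$ in a series $\phi$.
\end{itemize}

\section{Fourier coefficients for triangle groups}

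\subsection{Background}

Let $2\le m_1\le m_2\le\infty$ with $v_1+v_2<1$. Let $\Gamma_\mft\subset\mathrm{PSL}(2,\R)$ be the triangle group of type $\mft=(m_1,m_2,\infty)$, with corners $\zeta_1,\zeta_2,i\infty$, and let $T:\tau\mapsto\tau+h$ generate the stabilizer of $i\infty$. We normalize the Hauptmodul $J$ as in \cite{DGMS}, so that it takes the values $1,0,\infty$ at the three corners, and we put $z=1/J$. Set
\begin{equation}\label{ab}
a=\tfrac12(1-v_1+v_2),\qquad b=\tfrac12(1-v_1-v_2),\qquad F={}_2F_1(a,b;1;z).
\end{equation}
The hypergeometric equation of $F$ has a unique second solution of the form $F\cdot(\log z+D)$ with $D\in z\Q[[z]]$. By Schwarz's uniformization (see \cite{DGMS,MS}) and the formula for the Wronskian,
\begin{equation}\label{qE}
q:=z\exp D=\alpha\,e^{2\pi i\tau/h},\qquad
\cE:=\frac qz\,\frac{dz}{dq}=(1-z)^{a+b}F^2,
\end{equation}
with a constant $\alpha\ne0$. We fix a logarithm of $\alpha$, which defines $q^x$ for $x\in\Q$.

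By a \emph{form} of weight $k\in\Q$ we mean a holomorphic function $f$ on the upper half-plane $\uhp$ such that, for some $N\ge1$, the power $f^N$ is an automorphic form of weight $Nk\in2\Z$ for a subgroup of finite index in $\Gamma_\mft$, meromorphic at the cusps. This allows all multipliers of finite order. A form has an expansion
\[
f=\sum_x c(x)\,q^x,
\]
in which the exponents are rational, bounded below, and of bounded denominator. The constant $\alpha$ has no effect on which coefficients vanish.

\subsection{The trace field}\label{field}

The invariant trace field of $\Gamma_\mft$ is
\begin{equation}\label{K}
K=\Q\bigl(\cos2\pi v_1,\ \cos2\pi v_2,\ \cos\pi v_1\cos\pi v_2\bigr).
\end{equation}
It is a real subfield of $\Q(e^{2\pi i/M})$. It equals $\Q$ for exactly nine types, and these are the arithmetic ones \cite{Ta}. \emph{From now on $\Gamma_\mft$ is non-arithmetic.} So $K\ne\Q$ and $m_1<\infty$.

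Call a prime \emph{non-split} if it does not split completely in $K$. Ramified primes are included, and the non-split primes have density at least $1/2$.

\emph{The primes $2$ and $3$, and all primes dividing $M$, are non-split.} To see this, suppose first that some $m=m_i$ lies outside $\{2,3,4,6,\infty\}$. The subfield $\Q(\cos2\pi/m)$ has conductor $m^*\in\{m,m/2\}$, with $m^*\ge5$. The primes dividing $m^*$ ramify in it, and the others split completely only if they are $\equiv\pm1\pmod{m^*}$. This deals with $2$, $3$ and the prime factors of $m$. If there is no such $m_i$, then $K$ is $\Q(\sqrt2)$, $\Q(\sqrt3)$ or $\Q(\sqrt6)$, and neither $2$ nor $3$ splits.

\subsection{Vanishing coefficients}

A group of type $(m,m,\infty)$ has index two in a Hecke group with half the cusp width, so it has forms in which every second coefficient is zero. For this reason we look at one class of exponents modulo $2$ at a time.

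\begin{theo}\label{zeros}
Let $f=\sum c(x)q^x$ be a form, and let $\cC=\delta+2\Z$, $\delta\in\Q$, be a class containing some $x\ne0$ with $c(x)\ne0$. Put
\[
Z=\{x\in\cC:\ x>0,\ c(x)=0\}.
\]
\begin{enumerate}
\item[(i)] For every non-split prime $\ell$ and every $B$, only finitely many $x\in Z$ have $\ord_\ell x\le B$. In particular, $Z$ is finite if the denominator of $\delta$ has a non-split prime factor.
\item[(ii)] An interval of length $L\ge3$ contains $O(\log L\log\log L)$ elements of $Z$. The implied constant depends only on $f$ and $\mft$.
\end{enumerate}
\end{theo}

When the exponents are integers, (i) with $\ell=2$ says that $Z$ has finitely many odd elements. Applied to several primes $\ell$, it shows that the number of distinct prime factors of $n$ tends to infinity along $Z$, if $Z$ is infinite.

\section{Poincar\'e series for triangle groups}

Let $\chi$ be a character of $\Gamma_\mft$ of finite order and let $k\ge4$ be even. For each $x>0$ with $e^{2\pi ix}=\chi(T)$, the Poincar\'e series of index $x$ is
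\[
P_{k,x}(\tau)=\sum_{\gamma\in\langle T\rangle\backslash\Gamma_\mft}\overline{\chi(\gamma)}\,\gamma'(\tau)^{k/2}\,e^{2\pi ix\gamma(\tau)/h}.
\]
It lies in the space $S_k(\Gamma_\mft,\chi)$ of cusp forms. Its Petersson product with a form of that space is a fixed nonzero multiple of the coefficient $c(x)$. Hence $P_{k,x}\ne0$ if and only if some form in $S_k(\Gamma_\mft,\chi)$ has $c(x)\ne0$.

\begin{theo}\label{poincare}
\begin{enumerate}
\item[(i)] For every non-split prime $\ell$ and every $B$ there is a $k_0$ such that $P_{k,x}\ne0$ for all even $k\ge k_0$ and all indices $x$ with $\ord_\ell x\le B$.
\item[(ii)] Suppose that the order of $\chi(T)$ has a non-split prime factor. (If $m_2<\infty$, this just means $\chi(T)\ne1$.) Then for all sufficiently large even $k$, none of the series $P_{k,x}$ vanishes.
\item[(iii)] Suppose that $\chi(T)=1$. Then for all sufficiently large even $k$, we have $P_{k,n}\ne0$ whenever $n$ is odd or $n\le e^{bk/5}$.
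\end{enumerate}
\end{theo}

\section{Coefficients via Dwork's congruence}\label{padic}

Let $p\nmid M$ be prime. Let $a',b'$ be the elements of $\frac1M\Z\cap(0,1)$ with $pa'\equiv a$ and $pb'\equiv b\pmod\Z$, and let $D^{(1)}$ be the series $D$ for the parameters $a',b'$. If $p$ is non-split then, by Lemma \ref{two} of the appendix,
\begin{equation}\label{beta}
D^{(1)}-D=\beta z^\nu+O(z^{\nu+1}),\qquad \nu\in\{1,2\},\quad\beta\in\Q^\times.
\end{equation}
Call $p$ \emph{admissible} if moreover $p\ge7$ and $\ord_p\beta=0$. The pair $(\nu,\beta)$ depends only on $p$ modulo $M$, so all but finitely many non-split primes are admissible.

\begin{theo}\label{interp}
Let $p$ be admissible, let $\delta\in\Q$, and let $\phi\in\Q[[z]]$ have $p$-integral coefficients. Write
\[
z^\delta\cE\phi=\sum_{x\in\delta+\Z}c(x)\,q^x.
\]
Let $y=\delta+r$, with $r$ an integer, $0\le r<\nu p$, and suppose that $\ord_py=0$.
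\begin{enumerate}
\item[(i)] There is a series $\Phi(X)=\sum_d\varphi_dX^d\in\Z_p[[X]]$ with $\ord_p\varphi_d>d/6-1$, such that
\begin{equation}\label{main}
c(x)=\frac1{j!}\Bigl(-\frac{\beta x}p\Bigr)^j\Phi(j)\qquad\text{for }x=y+\nu pj,\quad j=0,1,2,\ldots
\end{equation}
\item[(ii)] If $r<p$, then $\Phi(j)\equiv c(y)\pmod p$ for all $j\ge0$. If in addition $\ord_pc(y)=0$, then
\[
\ord_pc(y+\nu pj)=-j-\ord_p(j!),
\]
and in particular $c(x)\ne0$ for all $x\in y+2p\Z_{\ge0}$.
\end{enumerate}
\end{theo}

The reason behind \eqref{main} is that $c(x)$ is a coefficient of $\phi\exp(-xD)$. Dwork's congruence shows that the $p$-adic growth of this exponential is governed by the single monomial $\beta z^{\nu p}/p$.

\section{The Hecke groups}

\subsection{Type $(2,m,\infty)$}

Let $m=5$ or $7\le m<\infty$. Then $K=\Q(\cos2\pi/m)$, and a prime $p\nmid 2m$ is non-split when $p\not\equiv\pm1\pmod m$. We have $a+b=\frac12$ and $a'+b'\in\{\frac12,\frac32\}$. Also $|a'-b'|=s/m$, where $0<s<m/2$ and $ps\equiv\pm1\pmod m$. The linear coefficient of $D$ is $a+b-2ab=\frac38+\frac12(a-b)^2$, and likewise for $D^{(1)}$. So for every non-split $p\nmid2m$,
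\[
\nu=1,\qquad\beta=\frac{s^2-1}{2m^2}.
\]
The progression of nonzero coefficients in Theorem \ref{interp}(ii) now has odd difference $p$. Hence, by the first paragraph of Section \ref{pf1}, the hypothesis of Theorem \ref{zeros} holds for both of the classes $\delta+2\Z$ and $\delta+1+2\Z$ as soon as it holds for one. With Section \ref{field}, this gives the statements of the introduction.

The counterpart of Dedekind's function is the form of weight $1/2$ without zeros in $\uhp$,
\[
\eta_m=z^{b/2}F^{1/2}=q^{(m-2)/8m}(1+\cdots).
\]
It is a root of the discriminant form $\Delta_\mft$ of \cite[Theorem 2]{DGMS}. Theorem \ref{zeros}(i) gives:

\begin{coro}
Let $r\in\Z$ and suppose that $\delta=r(m-2)/8m$ is not an integer. Then only finitely many coefficients of the power series $q^{-\delta}\eta_m^r$ vanish.
\end{coro}

For $m=3$, by contrast, almost all coefficients vanish when $r=1,3$ (Euler and Jacobi) and when $r=2,4,6,8,10,14,26$ (see \cite{Se2}).

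\subsection{Type $(2,5,\infty)$}

Here $\beta=3/50$, and the admissible primes are the $p\ge7$ with $p\equiv\pm2\pmod5$. The cusp forms of weight $8$ are the multiples of $zF^8=\sum_{n\ge1}c(n)q^n$. For each admissible $p$,
\[
\ord_pc(1+pj)=-j-\ord_p(j!)\qquad(j\ge0).
\]
So $P_{8,n}\ne0$ whenever $n-1$ has an admissible prime factor.

As a check, apply Theorem \ref{interp} to $J=z^{-1}$, with $y=-1$ and $p=7$. It predicts $7c(6)\equiv-6\beta\equiv3\pmod7$. This agrees with the closed formula for that coefficient in \cite[Section 2.3]{DGMS}.

\subsection{What remains open}\label{left}

For integral exponents we have not shown that $Z$ is finite, nor that every $P_{k,n}$ of large weight is nonzero. Theorem \ref{interp} needs a prime which does not divide the exponent, and the argument does not exclude a very sparse sequence of zeros tending to $0$ in $\Z_\ell$ for every non-split $\ell$. Also, as is usual with Skolem's method, Theorem \ref{zeros} gives no bound for the largest exception.

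\section{Proofs}

We begin with Theorem \ref{interp}, on which the other two rest.

\subsection{Proof of Theorem \ref{interp}}

By \eqref{qE} we have $dq/q=dz/(z\cE)$. The coefficient $c(x)$ is the residue of $z^\delta\cE\phi\,q^{-x}\,dq/q$, and computing it in the coordinate $z$ gives Lagrange's formula
\begin{equation}\label{lagr}
c(x)=[z^n]\,\phi\exp(-xD),\qquad x=\delta+n.
\end{equation}

\medskip\noindent\emph{Decomposition of $D$.}
Iterating $(a,b)\mapsto(a',b')$ gives series $D^{(0)}=D,D^{(1)},D^{(2)},\ldots$ By Dwork's congruence \eqref{dwork},
\[
R_i:=D^{(i)}(z)-p^{-1}D^{(i+1)}(z^p)\in z\Z_p[[z]],\qquad\text{and}\qquad D=\sum_{i\ge0}p^{-i}R_i(z^{p^i}).
\]
Put $\Lambda=\sum_{i\ge0}p^{-i}R_0(z^{p^i})$. Then $p\Lambda(z)-\Lambda(z^p)=pR_0$, so $\exp(-x\Lambda)\in\Z_p[[z]]$ for every $x\in\Z_p$, by the Dieudonn\'e--Dwork lemma. Define
\[
\Theta=\sum_{i\ge1}p^{-i}(R_i-R_0)(z^{p^i})-\frac{\beta z^{\nu p}}p,\qquad \Xi=\Lambda+\Theta,
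\]
so that $D=\beta z^{\nu p}/p+\Xi$. Since $R_1-R_0\equiv D^{(1)}-D\pmod{z^p}$, equation \eqref{beta} shows that $\Theta=O(z^{(\nu+1)p})$.

\medskip\noindent\emph{Estimates.}
Put
\[
\sigma=\frac1{(\nu+1)(p-1)},\qquad w\Bigl(\sum u_Nz^N\Bigr)=\inf_N\,(\ord_pu_N+\sigma N).
\]
Then $w(gg')\ge w(g)+w(g')$, and $w\ge0$ on $\Z_p[[z]]$.

For $i\ge2$ we have $p^{i-1}\ge3i$, because $p\ge7$. So the terms of index $i\ge2$ in $\Lambda$ and $\Theta$ have $w\ge\sigma p^i-i\ge i/(p-1)$. The rest of $\Theta$ has $w\ge\sigma(\nu+1)p-1=1/(p-1)$. The term $i=1$ of $\Lambda$ has $w\ge\sigma p-1\ge-2/3$. Therefore
\[
w(\Theta)\ge\frac1{p-1},\qquad w(p\,\Xi)\ge\frac13.
\]
Recall that $\ord_p(s!)\le s/(p-1)\le s/6$. The first inequality gives
\begin{equation}\label{w0}
w\bigl(\phi\exp(-x\Xi)\bigr)\ge0\qquad(x\in\Z_p).
\end{equation}
The second then shows that the numbers
\[
u_{N,s}=[z^N]\,\phi\exp(-y\Xi)\frac{(-\nu p\,\Xi)^s}{s!}
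\]
satisfy $\ord_pu_{N,s}\ge s/6-\sigma N$.

\medskip\noindent\emph{Part (i).}
Let $x=y+\nu pj$. In \eqref{lagr} write $\exp(-xD)=\exp(-\beta xz^{\nu p}/p)\exp(-x\Xi)$ and expand the first factor. Since $0\le r<\nu p$, we obtain \eqref{main} with
\begin{equation}\label{Phij}
\Phi(j)=\sum_{i=0}^j j(j-1)\cdots(j-i+1)\Bigl(-\frac p{\beta x}\Bigr)^i\,[z^{r+\nu pi}]\,\phi\exp(-x\Xi).
\end{equation}
This is the value at $X=j$ of
\[
\Phi(X)=\sum_{i,s\ge0}u_{r+\nu pi,\,s}\;X^s\cdot X(X-1)\cdots(X-i+1)\Bigl(-\frac p{\beta(y+\nu pX)}\Bigr)^i.
\]
Here $\beta$ and $y$ are $p$-adic units, and $\sigma r<\sigma\nu p\le\frac23\cdot\frac76=\frac79$. So in the term of index $(i,s)$, the coefficient of $X^d$ has valuation at least
\[
\frac s6+\frac{2i}9+\max(0,\,d-i-s)-\frac79.
\]
This tends to infinity with $i+s$, and it is at least $d/6-7/9$. Hence the sum converges and $\ord_p\varphi_d>d/6-1$. Valuations being integers, $\varphi_d\in\Z_p$.

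\medskip\noindent\emph{Part (ii).}
Let $r<p$ and consider the terms of \eqref{Phij}. We have $\Xi\equiv R_0\pmod{z^p}$, so the term $i=0$ is a polynomial in $x$ with coefficients in $\Z_p$. Its value at $y$ is $c(y)$, and so it is congruent to $c(y)$ modulo $p$.

The term $i=1$ is divisible by $p$, because $\phi\exp(-x\Xi)$ agrees with the integral series $\phi\exp(-x\Lambda)$ modulo $z^{(\nu+1)p}$. For $i\ge2$ we have
\[
\sigma(r+\nu pi)\le\frac76\cdot\frac{\nu i+1}{\nu+1}\le\frac76\cdot\frac56\,i<i,
\]
so these terms are divisible by $p$, by \eqref{w0}. This proves the congruence. The remaining assertions follow from \eqref{main} and the fact that $\nu$ divides $2$. \qed

\subsection{A covering lemma}

Theorem \ref{interp}(ii) carries non-vanishing from $y$ to $x$ when $x-y$ has a suitable non-split prime factor. The next lemma shows that finitely many $y$ suffice to reach every $x$ of bounded $\ell$-adic valuation.

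\begin{lemm}\label{cover}
Let $\cC=\delta+2\Z$ with $\delta\in\Q$, let $\ell$ be a non-split prime, let $B\in\Z$, and let $S$ be a finite set of primes. There is a finite set $\cY$ of positive elements of $\cC$ with the following property. For every $x\in\cC$ with $\ord_\ell x\le B$, there are $y\in\cY$ and a non-split prime $p\notin S$ such that
\[
x\equiv y\pmod{2p\Z},\qquad\ord_py=0.
\]
Given an odd prime $p_1\ne\ell$ not dividing the denominator of $\delta$, the elements of $\cY$ can be taken to be $p_1$-adic units and larger than any prescribed bound.
\end{lemm}

\begin{proof}
Let $e$ be the denominator of $\delta$, and for each prime $p$ put
\[
U_p=\{u\in\Z_p^\times:\ u-1\in Me\Z_p\}.
\]
The positive elements of $\cC$ which are $p_1$-adic units are dense in $\delta+2\Z_\ell$. Choose finitely many of them, denoted $y_0$, such that the open sets $y_0U_\ell$ cover the compact set $\{\xi\in\delta+2\Z_\ell:\ord_\ell\xi\le B\}$. Enlarge $S$ so that it contains $\ell$, the prime factors of $Me$, and those of the numerators of the $y_0$.

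Let
\[
\rho=\prod_{p\in S}\rho_p:\ \prod_{p\in S}\Q_p^\times\longrightarrow\mathrm{Gal}(K/\Q)
\]
be the product of the local reciprocity maps. It is a locally constant homomorphism. The image of $\rho_\ell$ is the decomposition group at $\ell$, which is nontrivial. As $\rho_\ell$ kills $\ell^{[K:\Q]}$, it is nonconstant on every punctured neighbourhood of $0$.

Consider a point $\xi$ of the compact set
\[
\Omega=\Bigl\{\xi\in\prod_{p\in S}(\delta+2\Z_p):\ \ord_\ell\xi_\ell\le B\Bigr\}.
\]
Take $y_0$ with $\xi_\ell\in y_0U_\ell$. For $p\in S$, $p\ne\ell$, pick $u_p\in U_p$ with $\xi_p\ne y_0u_p$. The set $\xi_\ell-y_0U_\ell$ is a neighbourhood of $0$. So we can pick $u_\ell\in U_\ell$ such that $\xi_\ell\ne y_0u_\ell$ and $\rho(\xi-y_0u)\ne1$.

These conditions are open in $(\xi,u)$. By Dirichlet's theorem, the large primes $\varpi\equiv1\pmod{Me}$ are dense in $\prod_{p\in S}U_p$. Hence there is such a prime for which $y=y_0\varpi$ satisfies $\rho(\xi'-y)\ne1$ for all $\xi'$ near $\xi$. Note that $y\in\cC$, since $M$ is even, and that $\varpi$ splits completely in $K$. Finitely many of these neighbourhoods cover $\Omega$. Let $\cY$ consist of the corresponding $y$.

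Now let $x\in\cC$ with $\ord_\ell x\le B$. For some $y\in\cY$, the number $x-y$ is a nonzero even integer with $\rho(x-y)\ne1$. The field $K$ is real and unramified outside $S$. By Artin reciprocity, $x-y$ therefore has a prime factor $p\notin S$ with nontrivial Frobenius. This $p$ is odd and different from $\varpi$, so $2p\mid x-y$ and $\ord_py=0$.
\end{proof}

\subsection{Reduction to rational coefficients}

Call $\phi\in\Q[[z]]$ \emph{globally bounded} if it converges near $0$ and $A\phi(Az)\in\Z[[z]]$ for some integer $A\ge1$. Such series form a $\Q$-algebra. Since $s^{2n}\binom{r/s}n\in\Z$ for all integers $r$ and $s\ge1$, this algebra contains $F$ and all rational powers of $\cE$.

\begin{lemm}\label{rational}
Let $f=\sum c(x)q^x$ be a form, and let $\delta$ be a sufficiently negative representative of a given class in $\Q/\Z$. Then
\[
\sum_{x\in\delta+\Z}c(x)q^x=\sum_i\lambda_i\,z^\delta\cE\phi_i,
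\]
a finite sum in which the $\phi_i$ are globally bounded and the $\lambda_i\in\C$ are linearly independent over $\Q$.
\end{lemm}

\begin{proof}
Let $k$ be the weight and put $g=f\cE^{-k/2}$. Away from the elliptic points, $\cE$ is holomorphic and nonzero, and $z$ is an unramified covering of $\mathbb P^1\setminus\{0,1,\infty\}$. A power of $g$ is an automorphic function for a subgroup of finite index. Hence $g$ is a regular function on a finite \'etale cover of $\mathbb P^1\setminus\{0,1,\infty\}$.

Such a cover is defined over $\overline\Q$, so $g$ is a $\C$-linear combination of functions algebraic over $\overline\Q(z)$. By Eisenstein's theorem, the Puiseux coefficients at $0$ of each of these lie in a number field, and become integral after the function and $z$ are multiplied by a suitable integer. Expand them in an integral basis. The components converge, being linear combinations of the conjugate series.

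Now multiply by $\cE^{k/2}$ and sort the exponents modulo $\Z$. The sorting is the same in $z$ and in $q$, because $q^x\in z^x\C[[z]]$. Finally, express the complex constants in a basis of their $\Q$-span.
\end{proof}

Each series $z^\delta\cE\phi_i$ has rational coefficients in $q$. So $c(x)=0$ if and only if the coefficient of $q^x$ vanishes in every one of them.

\subsection{Proof of Theorem \ref{zeros}}\label{pf1}

By Lemma \ref{rational} we may replace $f$ by a single series $z^\delta\cE\phi$. Here $\delta\in\cC$ is negative, $\phi$ is globally bounded, and $c(y_*)\ne0$ for some nonzero $y_*\in\cC$. Fix an admissible prime $p_0>y_*-\delta$ at which $\phi$ is integral and $y_*$, $c(y_*)$ are units. By Theorem \ref{interp}(ii),
\[
c(x)\ne0\qquad\text{for all }x\in\cA:=y_*+2p_0\Z_{\ge0}.
\]

Let $\cP$ be the set of admissible primes $p>2p_0$ at which $\phi$ and $\delta$ are integral. It contains all but finitely many non-split primes. For $p\in\cP$ put $Z(p)=\{x\in Z:\ord_px=0\}$. We claim that
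\begin{equation}\label{Zp}
|Z(p)|\le24p_0p+6\sum_{x\in\cA,\ x-\delta<2p_0p}\max\bigl(0,\ord_pc(x)\bigr).
\end{equation}
In particular $Z(p)$ is finite.

Indeed, let $y+\nu p\Z_{\ge0}$ be one of the at most $2p$ progressions of Theorem \ref{interp}, and suppose that it meets $Z(p)$. The numbers $y_*+2p_0i$, $0\le i<p$, represent all classes of $\cC$ modulo $2p$. So one of them is of the form $x_y=y+\nu pj$. It satisfies $0\le x_y-\delta<2p_0p$, whence $0\le j<2p_0<p$. By \eqref{main}, $\Phi(j)\ne0$ and
\[
\min_d\,\ord_p\varphi_d\le\ord_p\Phi(j)\le\ord_pc(x_y)+2p_0-1.
\]
Since $\ord_p\varphi_d>d/6-1$, any $d$ attaining the minimum is less than $6\,\ord_pc(x_y)+12p_0$. By Strassmann's theorem this bounds the number of zeros of $\Phi$ in $\Z_p$, and so the number of elements of $Z$ in the progression. Summing over $y$ gives \eqref{Zp}.

\medskip\noindent\emph{Part (i).}
Choose $p_1\in\cP$ different from $\ell$. Apply Lemma \ref{cover}, with $S$ the set of non-split primes outside $\cP$. Take the elements of $\cY$ to be $p_1$-adic units larger than every element of the finite set $Z(p_1)$. Then $c(y)\ne0$ for all $y\in\cY$.

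Let $\cP_0$ be the finite set of $p\in\cP$ such that $p\le y-\delta$ or $\ord_pc(y)\ne0$ for some $y\in\cY$. Suppose that $x\in Z$ exceeds all elements of $\cY$ and has $\ord_\ell x\le B$. The lemma gives $y\in\cY$ and $p\in\cP$ with $x\in y+2p\Z_{\ge0}$ and $\ord_py=0$. As $c(x)=0$, Theorem \ref{interp}(ii) forces $p\in\cP_0$. So $x$ lies in the finite set $\bigcup_{p\in\cP_0}Z(p)$.

If $\ell$ divides the denominator of $\delta$, then $\ord_\ell x<0$ on all of $\cC$, and $Z$ is finite.

\medskip\noindent\emph{Part (ii).}
We first bound the numerator of $c(\delta+n)$. The series $z\,dD/dz=\cE^{-1}-1$ is globally bounded. The expression $n!\,[z^n]\exp(\sum g_iz^i/i)$ is a polynomial in the $g_i$ with integer coefficients, of weight $n$ when $g_i$ has weight $i$. So \eqref{lagr} gives $n!\,A^{n+1}c(\delta+n)\in\Z$ for a fixed integer $A$. Moreover $|c(\delta+n)|$ grows at most geometrically, since the $q$-series converges near $0$. Hence the numerator is $\exp O(n\log(n+2)+1)$.

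For large $Y$, let $\cP_Y=\cP\cap(Y,2Y]$. By the prime number theorem for progressions, $|\cP_Y|\asymp Y/\log Y$. For $x\in\cA$ with $x-\delta<4p_0Y$, the bound on numerators gives
\[
\sum_{p\in\cP_Y}\max\bigl(0,\ord_pc(x)\bigr)=O(Y).
\]
So $\sum_{p\in\cP_Y}|Z(p)|=O(Y^2)$ by \eqref{Zp}. It follows that only $O(Y\log Y)$ elements of $Z$ belong to $Z(p)$ for at least one third of the $p\in\cP_Y$.

Every other element of $Z$ is divisible by more than two thirds of the primes of $\cP_Y$. Two such elements therefore differ by at least $Y^{|\cP_Y|/3}$. This exceeds $L$ when $Y$ is a large enough constant times $\log L$. An interval of length $L$ then contains at most one of them, and (ii) follows. \qed

\subsection{Proof of Theorem \ref{poincare}}

Write $\chi(T)=e^{2\pi i\delta}$. The group $\Gamma_\mft$ is a quotient of the fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$. Hence there is an $\epsilon\in v_1\Z$, determined modulo $\Z$, such that $z^\delta(1-z)^\epsilon$ is a meromorphic function on $\uhp$ transforming by $\chi$. Given $k$, normalize $\epsilon$ by
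\[
0\le\epsilon+\tfrac k2(1-v_1)<1.
\]
For $y\in\delta+\Z$ put
\[
g_y=z^y(1-z)^\epsilon\cE^{k/2}=q^y+\cdots.
\]
It has weight $k$ and character $\chi$. For trivial $\chi$, these forms give the basis of \cite[Theorem 2]{DGMS}.

Near $\zeta_1$ we have $|\cE|\asymp|1-z|^{1-v_1}$, so $g_y$ is holomorphic there. At $\zeta_2$ the form $\cE$ has the order of $z^{v_2}$, so $g_y$ has the order of $z^{y+\epsilon+kv_2/2}$. This exponent is less than $y+1-bk$, and $z=\infty$ at $\zeta_2$. Therefore
\[
g_y\in S_k(\Gamma_\mft,\chi)\qquad\text{whenever }0<y\le bk-1.
\]

The series $\phi=(1-z)^\epsilon\cE^{k/2-1}$ has constant term $1$ and is $p$-integral for every $p\nmid M$, whatever the value of $k$. Apply Theorem \ref{interp}(ii) to $g_y=z^y\cE\phi$, with $r=0$. Together with Petersson's criterion it gives
\begin{equation}\label{step}
P_{k,x}\ne0\quad\text{if}\quad x\in y+2p\Z_{\ge0},\quad 0<y\le bk-1,\quad p\text{ admissible},\quad\ord_py=0.
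\end{equation}

\medskip\noindent\emph{Part (i).}
Apply Lemma \ref{cover} to the two classes $\delta+2\Z$ and $\delta+1+2\Z$, with $S$ the set of non-split primes which are not admissible. The two resulting sets $\cY$ do not depend on $k$. Choose $k_0$ so that all their elements are at most $bk_0-1$.

Let $k\ge k_0$ and $\ord_\ell x\le B$. If $x\le bk-1$, the cusp form $g_x$ shows that $P_{k,x}\ne0$. Otherwise the lemma supplies $y<x$ and $p$ as in \eqref{step}.

\medskip\noindent\emph{Part (ii).}
Let $\ell$ be a non-split prime dividing the order of $\chi(T)$. Then $\ord_\ell x<0$ for every index $x$, and (i) applies. If $m_2<\infty$, the order of $\chi$ divides $m_1m_2$, all of whose prime factors are non-split by Section \ref{field}.

\medskip\noindent\emph{Part (iii).}
Odd $n$ are covered by (i) with $\ell=2$ and $B=0$. Next, suppose that $n$ is prime to an admissible $p\le(bk-1)/2$. Take $y\equiv n\pmod{2p}$ with $0<y<2p$. Then $P_{k,n}\ne0$ by \eqref{step}.

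So $P_{k,n}=0$ forces $n$ to be divisible by all admissible primes up to $(bk-1)/2$. These primes have density at least $1/2$, so their product is at least $\exp\bigl((\frac14-o(1))bk\bigr)$. This exceeds $e^{bk/5}$ for large $k$. \qed

\appendix

\section{Hypergeometric and $p$-adic series}

We use three classical results.

\medskip\noindent\textbf{Dwork's congruence} (\cite[Theorem 4.1]{Dw}; see also \cite[Section 2]{MS}). Let $a,b\in(0,1)$ be rational, with denominators prime to the odd prime $p$. Let $a',b'$ be the $p$-integral rationals with $pa'-a,\ pb'-b\in\{0,\ldots,p-1\}$. Then the series $D$ and $D^{(1)}$ attached to $(a,b)$ and $(a',b')$ satisfy
\begin{equation}\label{dwork}
D^{(1)}(z^p)-pD(z)\in pz\Z_p[[z]].
\end{equation}

\noindent\textbf{The Dieudonn\'e--Dwork lemma} (see \cite{DGS}). If $u\in z\Q_p[[z]]$ and $u(z^p)-pu(z)\in pz\Z_p[[z]]$, then $\exp u\in1+z\Z_p[[z]]$.

\medskip\noindent\textbf{Strassmann's theorem} (see \cite{Ca}). Let $\sum\varphi_dX^d$ be a nonzero series over $\Q_p$ with $\varphi_d\to0$. Its number of zeros in $\Z_p$ is at most the largest $d$ for which $\ord_p\varphi_d$ is minimal.

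\medskip
The following fact is essentially \cite[Lemma 2]{MS}. We include a short proof.

\begin{lemm}\label{two}
In the setting of Section \ref{padic}, if $D^{(1)}\equiv D\pmod{z^3}$ then $p$ splits completely in $K$.
\end{lemm}

\begin{proof}
Put $s=ab$ and $t=(1-a)(1-b)$. From \eqref{qE},
\[
\log\Bigl(1+z\frac{dD}{dz}\Bigr)=-\log\cE=(1-s-t)\,z+\tfrac12(1-s)(1-t)\,z^2+O(z^3).
\]
The same identity holds for the parameters $a',b'$. So $D$ modulo $z^3$ determines the unordered pair $\{s,t\}$. As $a+b=1+s-t$, the hypothesis implies that $\{a',b'\}$ equals $\{a,b\}$ or $\{1-a,1-b\}$. Thus $\{pa,pb\}\equiv\pm\{a,b\}\pmod\Z$. The Frobenius at $p$ then fixes the three numbers
\begin{gather*}
\cos2\pi(a+b)=\cos2\pi v_1,\qquad\cos2\pi(a-b)=\cos2\pi v_2,\\
\cos2\pi a+\cos2\pi b=-2\cos\pi v_1\cos\pi v_2,
\end{gather*}
which generate $K$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Br} B. Brent: \textit{Polynomial interpolation of modular forms for Hecke groups.} arXiv:2007.13844.

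\bibitem{CK} N. Carmichael and N. Kimmel: \textit{Non-vanishing of Poincar\'e series on average.} arXiv:2508.17242.

\bibitem{Ca} J. W. S. Cassels: \textit{Local Fields.} Cambridge University Press, 1986.

\bibitem{DGMS} C. F. Doran, T. Gannon, H. Movasati and K. M. Shokri: \textit{Automorphic forms for triangle groups.} arXiv:1307.4372.

\bibitem{Dw} B. Dwork: \textit{On $p$-adic differential equations IV.} Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{DGS} B. Dwork, G. Gerotto and F. J. Sullivan: \textit{An Introduction to $G$-Functions.} Princeton University Press, 1994.

\bibitem{El} N. D. Elkies: \textit{The existence of infinitely many supersingular primes for every elliptic curve over $\Q$.} Invent. Math. 89 (1987).

\bibitem{Go} A. Good: \textit{Cusp forms and eigenfunctions of the Laplacian.} Math. Ann. 255 (1981).

\bibitem{Ki} N. Kimmel: \textit{Vanishing of Poincar\'e series for congruence subgroups.} Hardy--Ramanujan J. 47 (2024).

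\bibitem{Le} D. H. Lehmer: \textit{The vanishing of Ramanujan's function $\tau(n)$.} Duke Math. J. 14 (1947).

\bibitem{Lh} J. Lehner: \textit{On the non-vanishing of Poincar\'e series.} Proc. Edinburgh Math. Soc. 23 (1980).

\bibitem{Leo} J. G. Leo: \textit{Fourier coefficients of triangle functions.} Ph.D. thesis, UCLA, 2008.

\bibitem{MS} H. Movasati and K. M. Shokri: \textit{Automorphic forms for triangle groups: Integrality properties.} arXiv:1407.3515.

\bibitem{Mo} C. J. Mozzochi: \textit{On the non-vanishing of Poincar\'e series.} Proc. Edinburgh Math. Soc. 32 (1989).

\bibitem{OR} C. O'Sullivan and M. S. Risager: \textit{Non-vanishing of Taylor coefficients and Poincar\'e series.} arXiv:1008.5092.

\bibitem{Po} H. Poincar\'e: \textit{M\'emoire sur les fonctions fuchsiennes.} Acta Math. 1 (1882).

\bibitem{Ra} R. A. Rankin: \textit{The vanishing of Poincar\'e series.} Proc. Edinburgh Math. Soc. 23 (1980).

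\bibitem{Se1} J.-P. Serre: \textit{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev.} Publ. Math. IH\'ES 54 (1981).

\bibitem{Se2} J.-P. Serre: \textit{Sur la lacunarit\'e des puissances de $\eta$.} Glasgow Math. J. 27 (1985).

\bibitem{Ta} K. Takeuchi: \textit{Arithmetic triangle groups.} J. Math. Soc. Japan 29 (1977).

\end{thebibliography}

\end{document}
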